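\documentclass[a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{mainresult}{Main Result}
\renewcommand{\themainresult}{\Alph{mainresult}}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\E}{\mathbb{E}}

\title{Price of Anarchy for All-Pay Auctions with Risk-Averse Agents:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kesselheim and Kodric that the all-pay auction with three risk-averse agents has unbounded price of anarchy. The original proof starts from a value distribution and has to estimate a bidding function given by an integral. We start from exponentially distributed bids instead. With exponential utilities, each of the two equilibrium conditions then takes one line. A variant of the construction shows that two agents with the same attitude towards risk already suffice.
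\end{abstract}

\section{Introduction}

In an all-pay auction, the highest bidder receives an item and every bidder pays her bid. If agents are risk neutral and have independent values, every Bayes-Nash equilibrium achieves at least half of the optimal social welfare~\cite{ST13}. In other words, the \emph{price of anarchy} is at most $2$.

Kesselheim and Kodric~\cite{KK18} examined such guarantees for \emph{risk-averse} agents, who maximize the expectation of a concave function $h_i$ of value minus payment. They found that bounds proved by smoothness lose only a factor of $2$, provided that the deviations in the proof never risk a loss. For the all-pay auction, in contrast, they showed that no bound survives, even with three agents. The positive result is a brief adaptation of the smoothness argument. The negative result (their Main Result~2) is the technical core of their paper and needs a carefully tuned instance. This leads to our question: \emph{Is there an instance for which both the equilibrium and its inefficiency can be checked at a glance?}

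\subsection{Our Contribution}

We prove the negative result in the following form. The functions $h_i$ are fixed, strictly increasing and strictly concave, and the third agent's value $V$ is the only parameter.

\begin{mainresult}\label{main:three}
Let $h_1(z)=h_2(z)=1-e^{-z}$ and $h_3(z)=1-e^{-2z}$. For every $V>0$, there are independent values for which the all-pay auction has a pure Bayes-Nash equilibrium of expected welfare at most $5$, while the optimal welfare is at least $V$.
\end{mainresult}

We keep the plan of~\cite{KK18}: two symmetric agents with $h_i(z)=1-e^{-z}$ compete, and their occasional high bids deter a third agent of high value. In~\cite{KK18}, the values have a piecewise constant density. The bidding function is an integral, and its optimality is verified by differentiating through its inverse. Deterring the third agent then takes two separate estimates of this integral, a case distinction between small and large bids, and a function $h_3$ tuned to the distribution.

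All of these steps disappear if the first two agents bid more than $y$ with probability exactly $e^{-2y}$. Their best-response condition becomes $t+1/t\ge2$. The third agent weighs a lost bid $y$ by $e^{2y}$, so her condition becomes $e^{-2y}\cdot e^{2y}=1$, whatever her value is.

The same method also gives a stronger statement, which is not needed for Main Result~\ref{main:three}.

\begin{mainresult}\label{main:two}
The price of anarchy of the all-pay auction is unbounded already for two agents with $h_1(z)=h_2(z)=1-e^{-z}$.
\end{mainresult}

For completeness, Appendix~\ref{sec:positive} contains a direct proof of the positive result of~\cite{KK18}. That proof only condenses the known argument, and we claim no new idea for it.

\subsection{Related Work}

The model, the three-agent theorem and the idea of deterring a high-value agent are due to~\cite{KK18}. We know of no other proof of that theorem. The smoothness framework originates in~\cite{R09} and was adapted to mechanisms in~\cite{ST13}. The price of anarchy of first-price auctions under risk aversion is studied further in~\cite{ZWW23}.

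Both effects behind the construction are known in economics. In symmetric all-pay auctions, risk aversion raises the bids of agents with high values~\cite{FGS06}. Among three or more heterogeneous contestants, one may drop out regardless of her value~\cite{PR10}; see~\cite{COS17} for dropping out under complete information.

Recovering values from bid distributions is a standard technique as well. For first-price auctions, it is used for estimation in~\cite{GPV00} and for determining the price of anarchy in~\cite{JL23}. Our contribution is the choice of exponential bids with matching exponential utilities.

\section{Preliminaries}

\subsection{Setting}

One item is sold to $n$ players. Their values $v_i>0$ are private and are drawn independently from commonly known distributions. Player $i$ submits a bid $b_i\ge0$ and pays $p_i=b_i$. A highest bidder wins, and our results hold for every tie-breaking rule. For an outcome $\mathbf{x}$, we write $v_i(\mathbf{x})=v_i$ if player $i$ receives the item and $v_i(\mathbf{x})=0$ otherwise.

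Given utilities $u_i(\mathbf{x},p_i)$, the social welfare is $\SW=\sum_i u_i(\mathbf{x},p_i)+\sum_i p_i$. Its maximum over all outcomes and payments is denoted by $\OPT$.

\subsection{Solution Concepts}

A pure strategy maps a player's value to a bid. A strategy profile is a \emph{Bayes-Nash equilibrium} if, for each player and each of her values, the prescribed bid maximizes her expected utility against the other players' strategies. The \emph{price of anarchy} is the supremum of $\E[\OPT]/\E[\SW]$ over all value distributions and equilibria.

\section{Modeling Risk Aversion}

The \emph{normalized risk-averse utilities} of~\cite{KK18} are those with the following properties:
\begin{enumerate}
\item\label{p:mono} $u_i(\mathbf{x},p_i)$ is non-increasing in $p_i$;
\item\label{p:norm} it equals $v_i(\mathbf{x})$ at $p_i=0$, and it equals $0$ at $p_i=v_i(\mathbf{x})$;
\item\label{p:conc} it is at least $v_i(\mathbf{x})-p_i$ for $0\le p_i\le v_i(\mathbf{x})$, and at most $v_i(\mathbf{x})-p_i$ for larger $p_i$.
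\end{enumerate}
As in their construction, we take a concave non-decreasing $h_i$ with $h_i(0)=0<h_i(v_i)$ and set
\[
u_i(\mathbf{x},p_i)=\frac{v_i}{h_i(v_i)}\cdot h_i(z_i)\enspace,\qquad\text{where } z_i=v_i(\mathbf{x})-p_i\enspace.
\]
As a function of $z_i$, this is concave and non-decreasing and agrees with the identity at $0$ and at $v_i$. Hence all three properties hold. In particular, $u_i\le v_i(\mathbf{x})$, and giving away the item for free shows $\OPT\ge\max_i v_i$. The factor $v_i/h_i(v_i)$ does not affect best responses, so player $i$ simply maximizes $\E[h_i(z_i)]$ given her value.

\section{Unbounded Price of Anarchy from Exponential Bids (Main Result~\ref{main:three})}\label{sec:three}

\begin{theorem}\label{thm:three}
Consider the all-pay auction with three players, $h_1(z)=h_2(z)=1-e^{-z}$ and $h_3(z)=1-e^{-2z}$. For every $V>0$, there are value distributions and a pure Bayes-Nash equilibrium with $\E[\SW]\le5$ and $\OPT\ge V$. In particular, the price of anarchy is unbounded.
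\end{theorem}

The idea is to draw the bids first and to attach to each bid the value for which it is optimal.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Let $b_1,b_2>0$ be independent with $\Pr[b_i>y]=e^{-2y}$ for $y\ge0$, and define
\[
v_i=\ln\bigl(1+e^{2b_i}\bigr)\quad\text{for } i\in\{1,2\}\enspace,\qquad v_3=V\enspace,\qquad b_3=0\enspace.
\]
The values are independent. As $b_i=\frac12\ln(e^{v_i}-1)$ for $i\in\{1,2\}$, the bids form a pure strategy profile. Every player faces a highest competing bid without atoms, so ties can be ignored.

\begin{claim}\label{claim:first}
For $i\in\{1,2\}$ and every value $v_i$, the bid $b_i$ is the unique best response of player $i$.
\end{claim}
\begin{proof}
Player $i$ minimizes $\E[e^{-z_i}]$. A bid $y\ge0$ loses with probability $e^{-2y}$. Using $e^{v_i}-1=e^{2b_i}$, we get
\[
\E[e^{-z_i}]=(1-e^{-2y})\,e^{y-v_i}+e^{-2y}\,e^{y}
=e^{b_i-v_i}\bigl(e^{y-b_i}+e^{b_i-y}\bigr)\enspace.
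\]
Since $t+1/t\ge2$ for $t>0$, with equality only at $t=1$, the unique minimizer is $y=b_i$.
\end{proof}

\begin{claim}\label{claim:third}
Bidding $0$ is the unique best response of player $3$.
\end{claim}
\begin{proof}
Player $3$ minimizes $\E[e^{-2z_3}]$, which equals $1$ if she bids $0$. If she bids $y>0$, then $z_3=-y$ whenever $b_1>y$, and the event $b_1\le y$ contributes a positive amount. Therefore,
\[
\E[e^{-2z_3}]>\Pr[b_1>y]\cdot e^{2y}=1\enspace.\qedhere
\]
\end{proof}

So the profile is an equilibrium, and player $3$ contributes nothing to its welfare. For $i\in\{1,2\}$, we have $u_i\le v_i\le1+2b_i$ and $\E[b_i]=\frac12$. This gives
\[
\E[\SW]\le\sum_{i=1}^2\E[1+3b_i]=5\enspace,\qquad\text{whereas}\qquad\OPT\ge v_3=V\enspace.\qedhere
\]
\end{proof}

The same bounds hold if welfare is measured by the winner's value. They also hold for any $n>3$, because Claim~\ref{claim:third} applies to every further copy of player $3$.

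As a final remark, it is shown in~\cite{KK18} that the price of anarchy is bounded if utilities are linear on losses with a bounded slope. There is no conflict with our use of a fixed $h_3$: it is exponentially steep on losses, and normalization multiplies it by more than $V$.

\section{Two Agents Suffice (Main Result~\ref{main:two})}

\begin{theorem}\label{thm:two}
Consider the all-pay auction with two players and $h_1(z)=h_2(z)=1-e^{-z}$. For every $V\ge2$, there are value distributions and a pure Bayes-Nash equilibrium with $\E[\SW]\le6+\ln V$ and $\OPT\ge V$.
\end{theorem}

The idea is to let the second player take two roles. Usually, she has value $V$ and stays out. With probability $1/V$, her value is higher and she competes.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $c=1+1/(e^V-1)$, so that $1<c<2$. Draw $b_1>0$ and $b_2\ge0$ independently, with $\Pr[b_1>y]=e^{-cy}$ and $\Pr[b_2>y]=e^{-2y}/V$ for $y\ge0$. Define
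\[
v_1=\ln\bigl(1+Ve^{2b_1}\bigr)\enspace,\qquad v_2=\ln\bigl(1+(e^V-1)e^{cb_2}\bigr)\enspace.
\]
Each value is strictly increasing in the respective bid, so we again have a pure strategy profile. If player $i$ bids $y$ and loses with probability $q$, the quantity she minimizes is
\begin{equation}\label{eq:cost}
e^{v_i}\cdot\E[e^{-z_i}]=e^y\bigl(1+q\,(e^{v_i}-1)\bigr)\enspace.
\end{equation}

For player $1$, we have $q\ge e^{-2y}/V$, with equality if $y>0$. So \eqref{eq:cost} is at least $e^y+e^{2b_1-y}\ge2e^{b_1}$, and this bound is attained at $y=b_1$.

For player $2$, we have $q=e^{-cy}$, and \eqref{eq:cost} equals $e^y+e^{cb_2-(c-1)y}/(c-1)$. The derivative $e^y(1-e^{c(b_2-y)})$ has the sign of $y-b_2$, so the minimum is at $y=b_2$. Hence the profile is an equilibrium.

It remains to bound the welfare. We have $v_1\le1+\ln V+2b_1$ and $V\le v_2\le V+2b_2$. In particular, $\OPT\ge V$. Player $2$ can only win if $b_2>0$, and so
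\[
\E[\SW]\le1+\ln V+3\,\E[b_1]+V\Pr[b_2>0]+3\,\E[b_2]
=2+\ln V+\frac3c+\frac{3}{2V}\le6+\ln V\enspace.\qedhere
\]
\end{proof}

Unlike the instance in~\cite{KK18}, the two instances above use value distributions of unbounded support, which the model permits. The model also permits functions $h_i$ that are eventually constant, such as the capacitated utilities of~\cite{FHH13}. With these, even finite supports are enough.

\begin{observation}
The price of anarchy is unbounded for two risk-averse players with at most two possible values each.
\end{observation}
\begin{proof}
Let $V\ge2$, $h_1(z)=\min\{z,1\}$ and $h_2(z)=\min\{z,V^2z\}$. Player $1$ has value $V+2$ with probability $1/V$ and value $2$ otherwise, and she bids $v_1-1$. Player $2$ has value $V$ and bids $0$.

Player $1$ always wins and attains the maximum of $h_1$. Player $2$ cannot gain from a bid $y<1$, which always loses, or from a bid $y\ge V$. A bid $y\in[1,V)$ loses with probability at least $1/V$, which gives $\E[h_2(z_2)]\le V-\frac1V\cdot V^2y\le0$. So this is an equilibrium. It has $\E[\SW]=\E[2v_1-1]=5$, whereas $\OPT\ge V$.
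\end{proof}

\appendix
\section{Direct Proof of the Positive Result}\label{sec:positive}

Consider any mechanism that maps action profiles $\mathbf{a}$ to outcomes and non-negative payments, and any non-negative valuations $v_i(\mathbf{x})$. Let $\hat u_i^{v_i}=v_i(\mathbf{x})-p_i$ be the quasilinear utility, and let $\widehat{\OPT}(\mathbf{v})=\max_{\mathbf{x}}\sum_i v_i(\mathbf{x})$. The mechanism is \emph{$(\lambda,\mu)$-smooth}, for $\lambda,\mu\ge0$, if there are randomized actions $a_i^*(\mathbf{v},a_i)$ such that, for all $\mathbf{v}$ and $\mathbf{a}$,
\[
\sum_i\E\bigl[\hat u_i^{v_i}(a_i^*(\mathbf{v},a_i),\mathbf{a}_{-i})\bigr]\ge\lambda\,\widehat{\OPT}(\mathbf{v})-\mu\sum_ip_i(\mathbf{a})\enspace.
\]
For fixed $\mathbf{v}$, a \emph{correlated equilibrium} is a distribution of $\mathbf{a}$ under which no player $i$ gains by changing her action after seeing $a_i$. Bayes-Nash equilibria may now be mixed.

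\begin{theorem}[Main Result~1 of \cite{KK18}]
Let a mechanism be $(\lambda,\mu)$-smooth, and suppose that every action in the support of $a_i^*(\mathbf{v},a_i)$ gives $\hat u_i^{v_i}\ge0$ against all $\mathbf{a}_{-i}$. Then, for any normalized risk-averse utilities $u_i^{v_i}$, every correlated equilibrium and every Bayes-Nash equilibrium satisfies $\E[\SW]\ge\frac{\lambda}{2\max\{1,\mu\}}\,\E[\OPT]$.
\end{theorem}

\begin{proof}[Proof (following \cite{ST13,KK18})]
Let $(\mathbf{v},\mathbf{a})$ be the valuations and actions in equilibrium. Let $U$ be the expected sum of utilities and $R$ the expected sum of payments.

For a correlated equilibrium, set $\mathbf{w}=\mathbf{v}$. Player $i$ can deviate to $a_i^*(\mathbf{w},a_i)$. For a Bayes-Nash equilibrium, she can sample an independent copy $(\mathbf{w},\mathbf{a}')$ of $(\mathbf{v},\mathbf{a})$ and deviate to $a_i^*((v_i,\mathbf{w}_{-i}),a_i')$. By independence across players, $((v_i,\mathbf{w}_{-i}),(a_i',\mathbf{a}_{-i}))$ is distributed as $(\mathbf{w},\mathbf{a})$. In both cases, her expected equilibrium utility is therefore at least
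\[
\E\bigl[u_i^{w_i}(a_i^*(\mathbf{w},a_i),\mathbf{a}_{-i})\bigr]\ge\E\bigl[\hat u_i^{w_i}(a_i^*(\mathbf{w},a_i),\mathbf{a}_{-i})\bigr]\ge0\enspace,
\]
where we use the assumption on the deviations and Property~\ref{p:conc}. Summing over the players gives $U\ge0$ and, by smoothness,
\[
\max\{1,\mu\}\cdot\E[\SW]\ge U+\mu R\ge\lambda\,\E\bigl[\widehat{\OPT}\bigr]\enspace.
\]
Finally, $u_i+p_i\le2v_i(\mathbf{x})$ always holds. This follows from Properties~\ref{p:mono} and~\ref{p:norm} if $p_i\le v_i(\mathbf{x})$, and from Property~\ref{p:conc} otherwise. Hence $\OPT\le2\,\widehat{\OPT}$, which completes the proof.
\end{proof}

\end{document}
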